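\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Small cuts in Markoff graphs modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_{p,k}$ be the graph defined by the Vieta involutions on the solutions in $\FF_p$ of
\[
x_1^2+x_2^2+x_3^2=x_1x_2x_3+k,
\]
and let $G_p$ be $G_{p,0}$ without the origin. Ma, Yang, and Yang proved that for $p\geq5$ and $k\neq4$, every component of $G_{p,k}$ with at least three vertices is $2$-connected. Under the same hypotheses we show that every such component, with its loops removed, is a subdivision of a $3$-connected cubic graph. This determines all vertex cuts of size two.

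For $G_p$ we go further. For every prime $p\geq5$, deleting any eleven vertices leaves a component that misses only $O(1)$ vertices. Moreover, for fixed $b$ and $M$ and all large primes with $M\nmid p^2-1$, every cut with at most $b$ edges satisfies the expansion inequality asked for by Bourgain, Gamburd, and Sarnak, with an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Markoff \cite{Markoff} showed that the positive integral solutions of $x_1^2+x_2^2+x_3^2=3x_1x_2x_3$ all arise from $(1,1,1)$ by repeatedly exchanging one coordinate for the other root of the quadratic that it satisfies. We study the same moves over a finite field. For a prime $p\geq5$ and $k\in\FF_p$, let $X_{p,k}$ be the set of solutions in $\FF_p^3$ of the \emph{generalized Markoff equation}
\begin{equation}\label{eq:markoff}
x_1^2+x_2^2+x_3^2=x_1x_2x_3+k.
\end{equation}
For $\{i,j,l\}=\{1,2,3\}$, the \emph{Vieta involution} $m_i$ replaces $x_i$ by $x_jx_l-x_i$. Joining each $x\in X_{p,k}$ to $m_1(x)$, $m_2(x)$ and $m_3(x)$ gives the \emph{generalized Markoff graph} $G_{p,k}$. The \emph{Markoff graph} $G_p$ is the subgraph of $G_{p,0}$ on $X_p\coloneqq X_{p,0}\setminus\{(0,0,0)\}$.

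Baragar \cite{Baragar} conjectured that $G_p$ is connected. For large $p$ this follows from the giant component theorem of Bourgain, Gamburd, and Sarnak \cite{BGS} and from Chen's theorem \cite{Chen24} that $p$ divides the order of each component. Martin \cite{Martin} found an elementary proof of the latter, and Eddy, Fuchs, Litman, Martin, and Tripeny \cite{EFLMT} made the threshold explicit. A recent preprint of Jabara \cite{Jabara} gives a computer-assisted proof for all $p\geq5$. For the components of $G_{p,k}$ with general $k$, see \cite{Chen26,Jiang,MartinNielsen}.

Much less is known about how hard these graphs are to disconnect. For a set $S$ of vertices, let $\partial S$ be the set of edges with exactly one end in $S$. Bourgain, Gamburd, and Sarnak asked whether the graphs $G_p$ are expanders, that is, whether there is a constant $C_0$ such that
\begin{equation}\label{eq:expansion}
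\min\{|S|,|X_p\setminus S|\}\leq C_0|\partial S|
\end{equation}
for all $p$ and all $S\subseteq X_p$. The earlier work closest to ours is that of Ma, Yang, and Yang \cite{MYY}, who excluded cuts consisting of a single edge. They deduced that for $k\neq4$ every component of $G_{p,k}$ with at least three vertices is $2$-connected. They also pointed out that $3$-connectivity fails, since a vertex with a loop has only two neighbors. Our first result says that such vertices are the only obstruction.

\begin{theorem}\label{thm:three}
Let $p\geq5$ be a prime, let $k\in\FF_p\setminus\{4\}$, and let $C$ be a component of $G_{p,k}$ with at least three vertices. With its loops removed, $C$ is a subdivision of a simple $3$-connected cubic graph. Each edge is subdivided at most three times, and at most twice unless $k=-5$.
\end{theorem}

Thus deleting two vertices from $C$ cuts off at most a path on three vertices. No cubic graph is $4$-connected, so for larger cuts the question is how much they can cut off. For the Markoff graph we prove the following.

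\begin{theorem}\label{thm:eleven}
There is an absolute constant $A$ such that, for every prime $p\geq5$, deleting any set of at most eleven vertices from $G_p$ leaves a component containing all but at most $A$ vertices, provided that some vertex remains.
\end{theorem}

This comes from a result on cuts of any fixed size. Let $\Sigma\cong S_4$ be the group of automorphisms of $G_{p,k}$ generated by the coordinate permutations and the changes of two signs.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $b$ and $M$ be positive integers, let $p\geq p_0(b,M)$ be a prime, and let $S\subseteq X_p$ satisfy $|\partial S|\leq b$.
\begin{enumerate}
\item The set $S$ differs from a $\Sigma$-invariant set in at most $C_0|\partial S|$ vertices.
\item If $|\partial S|\leq11$, or if $M\nmid p^2-1$, then \eqref{eq:expansion} holds.
\end{enumerate}
\end{theorem}

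For example, taking $M=5$ shows that cuts of any fixed size satisfy \eqref{eq:expansion} for all large $p\equiv\pm2\pmod 5$. By choosing $M$ suitably one covers a proportion of the primes arbitrarily close to one. The proof uses the following estimate, which holds for cuts of all sizes. It is obtained by adapting the method of \cite{BGS}.

\begin{theorem}\label{thm:sqrt}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that for all primes $p\geq5$, all $k\in\FF_p\setminus\{4\}$ and all $S\subseteq X_{p,k}$,
\[
\min\{|S|,|X_{p,k}\setminus S|\}\leq C_\varepsilon\,p^{\varepsilon}(|\partial S|+1)^2.
\]
\end{theorem}

These results have two limitations. First, they do not settle the expansion question: the threshold $p_0(b,M)$ comes from a compactness argument, and we do not compute it. Second, we have not been able to remove the condition $M\nmid p^2-1$ when $|\partial S|\geq12$. For the remaining primes, Theorems \ref{thm:main}(1) and \ref{thm:sqrt} show only that the smaller shore of a bounded cut is nearly $\Sigma$-invariant and has $p^{o(1)}$ vertices.

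As in \cite{MYY}, the proofs combine symmetry with flows, although the flows are different. Section \ref{sec:faces} relates the symmetries to the paths and cycles formed by two of the involutions. Section \ref{sec:large} proves Theorem \ref{thm:sqrt}. Section \ref{sec:omit} contains the main technical step, Proposition \ref{prop:algebraic}, whose proof is outlined in Subsection \ref{subsec:overview}. Theorems \ref{thm:three}--\ref{thm:main} are proved in Section \ref{sec:proofs}.

\section{Faces and blocks}\label{sec:faces}

The definitions in this section apply over any field of characteristic $0$ or $p\geq5$, always with $k\neq4$. An edge given by $m_i$ has \emph{label} $i$, and its \emph{coordinates} are the values $x_j,x_l$ shared by its ends. Since \eqref{eq:markoff} is quadratic in $x_i$, an edge is determined by its label and its coordinates. Put
\[
\Delta_i(x)\coloneqq2x_i-x_jx_l.
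\]
Then $\Delta_i\circ m_i=-\Delta_i$, and $x$ has a loop of label $i$ exactly when $\Delta_i(x)=0$. We do not count loops as cycles.

Let $\sigma_i$ change the signs of $x_j$ and $x_l$, and let $\rho_i$ exchange these two coordinates. Set
\[
K\coloneqq\{1,\sigma_1,\sigma_2,\sigma_3\},\qquad V_i\coloneqq\{1,\sigma_i,\rho_i,\sigma_i\rho_i\}.
\]
The group $\Sigma$ permutes the labels through $\Sigma/K\cong S_3$. Following \cite{MYY}, we call a vertex \emph{axial} if two of its coordinates vanish. The component of an axial vertex has at most two vertices, and $K$ acts freely on the other vertices.

An \emph{$i$-face} is an orbit of $\langle m_j,m_l\rangle$. The coordinate $x_i$ is constant on it, and we call this constant its \emph{value}. The \emph{order} of $c=\zeta+\zeta^{-1}\neq\pm2$ is the multiplicative order of $\zeta$. The vertices of a $1$-face with value $c$ are $(c,y_{2n},y_{2n\pm1})$ for $n\in\ZZ$, where $y_{n+1}=cy_n-y_{n-1}$. Solving this recurrence and substituting in \eqref{eq:markoff} gives the familiar parametrization
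\begin{equation}\label{eq:param}
y_n=\alpha\zeta^n+\beta\zeta^{-n},\qquad \alpha\beta=\kappa(c)\coloneqq\frac{c^2-k}{c^2-4}.
\end{equation}

The first lemma says that a face of finite order connects each of its vertices to a symmetric copy. Observations of this kind are used in \cite{Jiang,KN} to compare orbits with and without the symmetries.

\begin{lemma}\label{lem:face}
The following statements hold.
\begin{enumerate}
\item If $x_i\neq\pm2$ has odd order, then the $i$-face of $x$ contains $\rho_i(x)$. If the order is divisible by $4$, then it contains $\sigma_i(x)$.
\item Over $\FF_p$, the $i$-face of any vertex $x$ contains $g(x)$ for some $g\in V_i\setminus\{1\}$.
\item A subgroup of $\Sigma$ that meets two of $V_1,V_2,V_3$ nontrivially contains $K$ or an element of order $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $i=1$ and put $T=\rho_1m_2$, so that $T^2=m_3m_2$. The group $\langle m_2,m_3\rangle$ contains $T^n$ for even $n$ and $\rho_1T^n$ for odd $n$. For fixed $x_1=\zeta+\zeta^{-1}$, the map $T$ is linear in $(x_2,x_3)$ with eigenvalues $\zeta^{\pm1}$. If $x_1\neq\pm2$ has order $d$, then $T^d(x)=x$, and $T^{d/2}(x)=\sigma_1(x)$ when $d$ is even. If $x_1=\pm2$ in $\FF_p$, then $T^p(x)$ is $x$ or $\sigma_1(x)$. This gives (1) and (2).

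For (3), take the two nontrivial elements. If both lie in $K$, they generate it. If exactly one does, then it and its conjugate by the other generate $K$. If neither does, their images generate $\Sigma/K$.
\end{proof}

\begin{lemma}\label{lem:loops}
In a component without axial vertices, each vertex has at most one loop. The vertices with loops induce disjoint paths with at most three vertices, and with at most two unless $k=-5$.
\end{lemma}

\begin{proof}
If $\Delta_1(x)=\Delta_2(x)=0$, then either $x_1=x_2=0$, or $x_3=\pm2$ and $x_1=\pm x_2$ with the same sign. The latter gives $k=4$. This proves the first assertion.

Suppose that $x$ has a loop of label $3$, and that $m_1(x)=(x_1',x_2,x_3)$ also has a loop. The label of this second loop is not $3$, since $2x_3=x_1x_2=x_1'x_2$ would force $x_2=x_3=0$. So it is $2$. From $2x_3=x_1x_2$ and $2x_2=x_1'x_3$ we get $x_2x_3\neq0$ and
\[
4=x_1x_1'=x_2^2+x_3^2-k.
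\]
If $m_2(x)$ has a loop too, then likewise $x_1^2+x_3^2-k=4$, so $x_1^2=x_2^2=:s$. Now $4=x_1(x_2x_3-x_1)=s^2/2-s$. The root $s=4$ gives $k=4$. Hence $(x_1^2,x_2^2,x_3^2)=(-2,-2,1)$ and $k=-5$. If both neighbors of $m_1(x)$ also had loops, then the squares of its coordinates would be $(-2,1,-2)$, contrary to $x_2^2=-2$.
\end{proof}

A set $S$ of vertices is a \emph{block} if $gS=S$ or $gS\cap S=\varnothing$ for each $g\in\Sigma$. By Lemma \ref{lem:face}(2), if a block in $G_{p,k}$ contains an entire $i$-face, then its stabilizer meets $V_i$ nontrivially.

\begin{proposition}\label{prop:block}
Let $S$ be a block of non-axial vertices of $G_{p,k}$ with $|\partial S|\in\{1,2\}$. Then $S$ contains no cycle.
\end{proposition}

\begin{proof}
Let $H$ be the stabilizer of $S$. If $K\subseteq H$, then $4$ divides $|\partial S|$. An element of order $3$ permutes the labels cyclically, so if $H$ contains one, then $3$ divides $|\partial S|$. By Lemma \ref{lem:face} we may therefore assume that $S$ contains no entire $2$-face or $3$-face. Every value of $x_2$ on $S$ is then taken on an edge of $\partial S$ of label $1$ or $3$. Every value of $x_3$ on $S$ is taken on an edge of $\partial S$ of label $1$ or $2$. In particular, each of $x_2,x_3$ takes at most two values on $S$.

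Suppose that $S$ contains a cycle. If it uses only two labels, then it is an entire face, hence a $1$-face with four vertices $(c,y,z)$, $(c,y',z)$, $(c,y',z')$, $(c,y,z')$. Then $cz=y+y'=cz'$, so $c=0$. On this face $m_2=\sigma_3$ and $m_3=\sigma_2$, and so $K\subseteq H$, a contradiction.

The cycle therefore uses all three labels, and it uses each at least twice. Both $x_2$ and $x_3$ take two values, so $\partial S$ consists of two edges of label $1$, with coordinates $(y,z)$ and $(y',z')$, where $y\neq y'$ and $z\neq z'$. The edges of label $1$ on the cycle must have coordinates $(y,z')$ and $(y',z)$.

Let $(x,y,z')$ and $(x',y,z')$ be the ends of the first of these. One of them has a loop of label $3$, since otherwise $m_3$ would send them to the two ends of an edge of $\partial S$, both lying in $S$. Similarly one has a loop of label $2$. By Lemma \ref{lem:loops} we may assume that $(x,y,z')$ has the loop of label $2$ and $(x',y,z')$ has the loop of label $3$. Their neighbors $(x,y,z)$ and $(x',y',z')$ are then the ends in $S$ of the edges of $\partial S$. The same reasoning for the second edge shows that its ends are $(x,y',z)$, with a loop of label $3$, and $(x',y',z)$. Hence
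\[
2y=xz',\quad 2z'=x'y,\quad 2z=xy',\quad yz'=x+x'=y'z,\quad z+z'=xy,\quad y+y'=x'z'.
\]
As there are no axial vertices, $yz'\neq0$. Also $2y^2=xyz'=xy'z=2z^2$, so $z=\epsilon y$ and $y'=\epsilon z'$ for a sign $\epsilon$. The last two equations become $x=\epsilon+x'/2$ and $x'=\epsilon+x/2$. They give $3(x-x')=0$, which is impossible.
\end{proof}

To produce blocks we shall use the standard uncrossing inequalities
\begin{equation}\label{eq:uncross}
|\partial(S\cap T)|+|\partial(S\cup T)|\leq|\partial S|+|\partial T|,\qquad
|\partial(S\setminus T)|+|\partial(T\setminus S)|\leq|\partial S|+|\partial T|.
\end{equation}

\section{Cuts with two large shores}\label{sec:large}

We follow the order-increasing argument and the endgame of \cite{BGS}, while avoiding the faces that meet a given cut. We need the following case of a theorem of Corvaja and Zannier \cite[Theorem 2]{CZ}. It is recorded in this form in \cite[Section 4]{Jiang}; see also \cite[Lemma 2.1]{EFLMT}.

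\begin{lemma}\label{lem:CZ}
Let $\alpha,\beta\in\overline{\FF}_p$ with $\alpha\beta\notin\{0,1\}$, and let $t,e$ be positive integers prime to $p$. The equation $\alpha u+\beta u^{-1}=v+v^{-1}$ has $O\bigl((te)^{1/3}+te/p\bigr)$ solutions with $u^t=v^e=1$. The implied constant is absolute.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thm:sqrt}]
We may assume that $\varepsilon\leq1$ and that $p$ is large. Put $\delta=\varepsilon/20$ and $b=|\partial S|$. The number of divisors of $p^2-1$ is at most $p^\delta$. Suppose that $S$ and its complement both have more than $p^\varepsilon(b+1)^2$ vertices.

Call $c\in\FF_p$ \emph{good} if $c^2\notin\{0,4,k\}$ and $c$ is not a coordinate of an edge of $\partial S$. At most $2b+5$ values are not good, and a face with good value lies inside $S$ or outside $S$. Put $D_0=p^{5\delta}(b+1)$. At most $2p^{6\delta}(b+1)$ values are not good or have order at most $D_0$. Two coordinates determine at most two vertices, so some vertex of $S$ has a good coordinate of order greater than $D_0$.

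Let $d$ be the largest order of a good coordinate of a vertex of $S$, and take a corresponding face. By \eqref{eq:param}, another coordinate takes the values $\alpha u+\beta u^{-1}$ on this face, where $u$ runs over $\langle\zeta^2\rangle$, a group of order $d$ or $d/2$. Put $D=\min\{d,p^{1-2\delta}\}$. By Lemma \ref{lem:CZ}, the number of $u$ for which this value is not good or has order at most $D$ is
\[
O\bigl(b+1+p^\delta(d^{2/3}+dp^{-2\delta})\bigr)=o(d).
\]
So at least three good values of order greater than $D$ occur on $S$. By the maximality of $d$, we have $D=p^{1-2\delta}$. The same holds for the complement. Hence there are faces $o\subseteq S$ and $o'\subseteq X_{p,k}\setminus S$ whose values $c,c'$ are good, have order greater than $p^{1-2\delta}$, and satisfy $c^2\neq c'^2$. Choose $i$ such that neither is an $i$-face.

Call $\xi\in\FF_p$ \emph{full} if $\xi=\eta+\eta^{-1}$ with $\eta$ of order $p+1$, and $\xi^2-k$ is a nonzero square. We claim that the vertices with $x_i=\xi$ then form a single face. By \eqref{eq:param}, they correspond to the elements $\alpha\in\FF_{p^2}$ with $\alpha^{p+1}=\kappa(\xi)$. The two involutions generate the maps $\alpha\mapsto\eta^2\alpha$ and $\alpha\mapsto\alpha^p$. Since $\kappa(\xi)$ is a nonsquare in $\FF_p$, the element $\alpha^{p-1}$ is a nonsquare in $\langle\eta\rangle$. This proves the claim.

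We now count the full values of $x_i$ common to $o$ and $o'$. For $e\mid p+1$, consider the curve
\[
\xi=\alpha u^a+\beta u^{-a}=\alpha'u'^{\,a'}+\beta'u'^{\,-a'}=v^e+v^{-e},\qquad w^2=\xi^2-k,
\]
omitting $w$ and its equation if $k=0$. Here $\alpha,\beta$ parametrize $x_i$ on $o$, the variable $u$ lies in the split or norm-one torus containing $\zeta$, and $a=O(p^{2\delta})$ is the index of $\langle\zeta^2\rangle$ in its group of rational points. The primed data belong to $o'$, and $v$ lies in the norm-one torus.

Each equation defines a cover of the $\xi$-line over $\FF_p$ that is geometrically Galois of degree prime to $p$. Their finite branch loci are
\[
\{\pm2\sqrt{\kappa(c)}\},\qquad\{\pm2\sqrt{\kappa(c')}\},\qquad\{\pm2\},\qquad\{\pm\sqrt k\}.
\]
These are disjoint, because $k\neq4$, $cc'\neq0$ and $c^2\neq c'^2$. A connected tame cover of the line that is branched only at infinity is trivial. So the covers are linearly disjoint, and the curve is smooth and geometrically irreducible. Its genus and its number of points at infinity are $O(aa'e)$. By Weil's bound it has $p+O(aa'e\sqrt p)$ rational points.

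Divide this count by $aa'e$ and apply M\"obius inversion in $e$. The number of tuples $(u^a,u'^{\,a'},\eta,w)$ with $\xi=\eta+\eta^{-1}$ and $\eta$ of order $p+1$ is
\[
\frac{\varphi(p+1)}{p+1}\cdot\frac{p}{aa'}+O(p^{1/2+\delta})\gg p^{1-5\delta}.
\]
Each $\xi$ arises at most $16$ times, so there are at least $p^{1-6\delta}$ common full values. Each gives an $i$-face meeting both $o$ and $o'$, and hence containing an edge of $\partial S$. Therefore $b\geq p^{1-6\delta}$, and $p^\varepsilon b^2>2p^2\geq|X_{p,k}|$. This is a contradiction.
\end{proof}

\section{Shores that omit values}\label{sec:omit}

In this section $k=0$. Fix a sequence of primes $p_n\to\infty$ and a nonprincipal ultrafilter on the indices. The ultraproduct $F$ of the fields $\overline{\FF}_{p_n}$ is algebraically closed of characteristic zero. We work in the graph of nonzero solutions of \eqref{eq:markoff} over $F$. The ultraproduct $X_\infty$ of the sets $X_{p_n}$ is a union of components of this graph.

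A \emph{limit shore} is an ultraproduct $S$ of sets $S_n\subseteq X_{p_n}$ such that $\partial S$ is finite. If a rational function $\psi$ over $F$ has a denominator that does not vanish on $S$, then the sums over the sets $S_n$ define an element $\sum_{P\in S}\psi(P)$ of $F$. In particular,
\[
N(S)\coloneqq\sum_{P\in S}1\in F
\]
records the residues of $|S_n|$ modulo $p_n$. Adding or removing finitely many vertices of $X_\infty$ gives another limit shore, and changes $N(S)$ by an integer.

We say that $S$ \emph{omits} $c$ if no vertex of $S$ has first coordinate $c$. A limit shore $S$ is \emph{admissible} if it satisfies one of the following conditions.
\begin{itemize}
\item[(A)] It is $\Sigma$-invariant, and for some even $\ell$ it omits all but finitely many values whose order is finite and divisible by $\ell$.
\item[(B)] It is invariant under $K$ and $\rho_1$, it omits all but finitely many values of odd order, and either $S=\rho_2S$ or $S=\rho_2S\mathbin{\triangle}\rho_3S$.
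\end{itemize}
The aim of this section is the following.

\begin{proposition}\label{prop:algebraic}
If $S$ is admissible, then $N(S)$ is algebraic over $\mathbb{Q}$.
\end{proposition}

\subsection{Proof Overview}\label{subsec:overview}
The flow in Martin's proof \cite{Martin} of Chen's theorem expresses $N(S)$ in terms of the edges of $\partial S$. So it suffices to make these edges algebraic by a finite change of $S$. If one of their coordinates is transcendental, we choose an absolute value that makes it large and is trivial on $\Qb$. The task is then to show that no face with large value has one end in $S$ and the other outside $S$.

Our information comes from the omitted values. Martin \cite{MartinNielsen} observed that values missing from a union of components impose linear relations on the moments of its coordinates. We need such relations in the presence of boundary edges. We obtain them by summing a flow over an infinite graph, in the manner of Bowditch's proof of McShane's identity \cite{Bowditch}.

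In each relation, one side involves the unknown moments and the other involves only $\partial S$. We regard both as functions of the omitted value $c$. The leading part of the moment side has poles only at $c=\pm2$, whereas a face with ends on different sides of the cut creates further poles on the boundary side. Since many values are omitted, interpolation shows that these further poles cannot occur.

\subsection{The Proof}
We begin with the flows. For $P=0$, the first identity below is the one used in \cite{Bowditch,Martin}.

\begin{lemma}\label{lem:flow}
If $x$ and $P$ are solutions of \eqref{eq:markoff} with $x_i\neq P_i$ for all $i$, then
\begin{equation}\label{eq:twopoint}
\sum_{i=1}^3\frac{\Delta_i(x)+\Delta_i(P)}{(x_j-P_j)(x_l-P_l)}=-1.
\end{equation}
Moreover, write $\partial_iS\coloneqq\{P\in S:m_i(P)\notin S\}$. Every limit shore satisfies
\begin{equation}\label{eq:size}
N(S)=-\sum_{i=1}^3\ \sum_{P\in\partial_iS}\frac{\Delta_i(P)}{P_jP_l},
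\end{equation}
where terms with zero denominator are omitted.
\end{lemma}

\begin{proof}
Put $f(x)=x_1^2+x_2^2+x_3^2-x_1x_2x_3$. Expanding gives
\[
\sum_i(x_i-P_i)\bigl(\Delta_i(x)+\Delta_i(P)\bigr)=2f(x)-2f(P)-\prod_i(x_i-P_i),
\]
which proves \eqref{eq:twopoint}. In particular, $\sum_i\Delta_i(P)/(P_jP_l)=-1$ when $P_1P_2P_3\neq0$. With our convention this remains true when exactly one coordinate is zero. Sum over $P\in S$. The $i$th terms at $P$ and $m_i(P)$ cancel when both vertices lie in $S$, and \eqref{eq:size} follows.
\end{proof}

Let $S$ be admissible, and write $N=N(S)$. In case (A), let $\cD$ be the set of positive multiples of $\ell$, and let $Z_d$ be the set of values of order $d$. In case (B), put $\ell=4$, let $\cD$ be the set of positive $d\equiv2\pmod4$, and let $Z_d$ be the set of values of order $d/2$. In both cases the sets $Z_d\subset\Qb$ are disjoint and $|Z_d|\to\infty$. From now on $d$ denotes a sufficiently large element of $\cD$. Thus $Z_d$ avoids any prescribed finite set, and $S$ omits every $c\in Z_d$.

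Define rational functions $B_i$ and power series $h_i$ in $s^{-1}$ by
\[
B_i(x)\coloneqq\sum_{P\in\partial_iS}\frac{\Delta_i(P)}{(x_j-P_j)(x_l-P_l)},\qquad
h_i(s)\coloneqq\sum_{P\in S}\left(\frac{\sqrt{1-4s^{-2}}}{1-P_is^{-1}}-1\right).
\]
Sums of series over $S$ are taken coefficientwise. The function $B_i$ takes the same value at both ends of an edge $e$ of label $i$, and we write $B(e)$ for this value. By the symmetries of $S$, each $h_i$ is even and $h_2=h_3$.

For $c=\zeta+\zeta^{-1}\in Z_d$, put
\[
y_n\coloneqq\zeta^nq^{-1}+\kappa(c)\zeta^{-n}q\in F((q)).
\]
The solutions $(c,y_{2n},y_{2n\pm1})$ form a cycle of length $d$ with labels $2$ and $3$. Attach an infinite binary tree to each of its vertices by an edge of label $1$, and assign solutions to the new vertices using the Vieta involutions. Call the resulting cubic graph $\cT$.

Every face $o$ of $\cT$ other than the cycle is a two-way infinite path. Its value $x_o\in\Qb[q,q^{-1}]$ has a pole at $q=0$, whose order we call the \emph{degree} of $o$. Indeed, by induction, at the outer end of an edge off the cycle, the new face has degree equal to the sum of the degrees of the two faces along that edge. There are finitely many faces of each degree. Those of degree $1$ have values $y_n$, and those of degree $2$ are $1$-faces with values $y_ny_{n+1}-c$, where $n$ runs modulo $d$. For an $i$-face $o$, write $h(o)=h_i(x_o)$.

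\begin{lemma}\label{lem:series}
For $c\in Z_d$, we have in $F[[q]]$
\[
\sum_oh(o)=\Theta_c(q)\coloneqq\sum_eB(e),
\]
where $o$ runs over the faces of $\cT$ other than the cycle, and $e$ runs over all edges of $\cT$.
\end{lemma}

\begin{proof}
For a vertex $x$ of $\cT$, put
\[
\Phi_i(x)\coloneqq\Delta_i(x)\sum_{P\in S}\frac{1}{(x_j-P_j)(x_l-P_l)}.
\]
This is defined because $S$ omits $c$. It takes opposite values at the ends of an edge of label $i$. Summing \eqref{eq:twopoint} over $P\in S$ gives
\begin{equation}\label{eq:vertex}
\sum_i\bigl(\Phi_i(x)+B_i(x)\bigr)=-N.
\end{equation}

Let $e$ be an edge of label $i$ off the cycle, lying on faces $o,o'$ with values $s,t$. At its outer end $x$ we have $\Delta_i(x)=st\sqrt{1-4s^{-2}-4t^{-2}}$. So $\Phi_i(x)$ is a power series in $s^{-1}$ and $t^{-1}$. Setting either variable to zero shows that
\[
\Phi_i(x)=N+h(o)+h(o')+\epsilon(e),\qquad\epsilon(e)\in(st)^{-1}F[[q]].
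\]

Now sum \eqref{eq:vertex} over the vertices within distance $n$ of the cycle. The number of these vertices equals the number of outgoing edges, so the terms $N$ cancel. Each face that meets this set, other than the cycle, contains exactly two outgoing edges. We obtain
\[
2\sum_oh(o)=2\sum_{e\text{ inner}}B(e)+\sum_{e\text{ outgoing}}\bigl(B(e)-\epsilon(e)\bigr),
\]
where $o$ runs over those faces. The last sum tends to zero $q$-adically as $n\to\infty$.
\end{proof}

Fix a nontrivial non-archimedean absolute value on $F$ that is trivial on $\Qb$. Analytic functions are taken over the completion of $F$, and all radii are chosen in the value group. We use only the maximum principle, Cauchy's estimates and the Mittag-Leffler decomposition; see \cite[Chapter 2]{FvdP}. Note that a $\Qb$-linear combination of elements is no larger than the largest of them. Note also that, for any $\xi$, at most one $c\in\Qb$ satisfies $|c-\xi|<1$.

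The \emph{size} of a face is the absolute value of its value. By \eqref{eq:param}, a face of size greater than $1$ is infinite. We call it \emph{balanced} if $S$ contains only finitely many of its vertices, or all but finitely many. An unbalanced face contains an edge of $\partial S$, so there are only finitely many of them.

\begin{lemma}\label{lem:trim}
Let $R\geq1$, and suppose that all faces of size greater than $R$ are balanced. Then there is an admissible $S'$ such that all coordinates of edges of $\partial S'$ have absolute value at most $R$. The set $S\mathbin{\triangle}S'$ is finite and lies in the components that meet $\partial S$.
\end{lemma}

\begin{proof}
For a face $o$ of size greater than $R$, let $\chi(o)\in\{0,1\}$ be the value of the indicator $1_S$ at all but finitely many of its vertices. Let $E$ be the set of vertices $x$ lying on such a face $o$ with $1_S(x)\neq\chi(o)$. Only faces that meet $\partial S$ contribute, so $E$ is finite.

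We claim that two such faces with a common vertex have the same $\chi$. Suppose not, and let $s,t$ be their values. They share an edge, whose ends correspond to the roots of $w^2-stw+s^2+t^2=0$. One root has $|w|=|st|$. The corresponding vertex lies in $E$, and its third face differs in $\chi$ from one of the first two. Repeating the argument with this new pair gives vertices of $E$ with larger and larger coordinates, a contradiction.

We may therefore define $1_{S'}=\chi(o)$ on each face $o$ of size greater than $R$, and $1_{S'}=1_S$ elsewhere. Then $S\mathbin{\triangle}S'=E$, and no face of size greater than $R$ contains an edge of $\partial S'$. The operation $S\mapsto S'$ commutes with $\Sigma$ and with symmetric differences, so $S'$ is admissible.
\end{proof}

In the next four lemmas we assume that $R>1$, and that all coordinates of edges of $\partial S$ have absolute value at most $R$. Let $\Xi=-\Xi$ be the set of those with absolute value exactly $R$. We may assume that $\Xi$ is nonempty. The notation $O(\cdot)$ refers to our absolute value, with constants independent of $d$ and $c$.

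For $\xi\in\Xi$ and arbitrary $c$, let $w_0=c$, let $w_{\pm1}$ be the roots of $z^2-c\xi z+c^2+\xi^2$, and extend by $w_{n+1}=\xi w_n-w_{n-1}$. Thus $(w_{2n},\xi,w_{2n\pm1})$ runs over a $2$-face. Define
\[
\Psi_\xi(c)\coloneqq\sum_{n\in\ZZ}b_n(w_n),\qquad
b_n(w)\coloneqq
\begin{cases}
\displaystyle\sum_{P\in\partial_3S,\ P_2=\xi}\frac{\Delta_3(P)}{w-P_1}&\text{for even }n,\\[3ex]
\displaystyle\sum_{P\in\partial_1S,\ P_2=\xi}\frac{\Delta_1(P)}{w-P_3}&\text{for odd }n.
\end{cases}
\]

\begin{lemma}\label{lem:psi}
The function $\Psi_\xi$ is meromorphic on every disc $|c|\leq r$, and $\Psi_{-\xi}=-\Psi_\xi$. At a point $w\in F$ with $|w|>1$, it has at most a simple pole. The residue is nonzero if and only if the $2$-face through the vertices $(w,\xi,\ast)$ is unbalanced.
\end{lemma}

\begin{proof}
Write $\xi=\eta+\eta^{-1}$ with $|\eta|=R$. Then $w_n=\gamma\eta^n+\gamma'\eta^{-n}$, where $\gamma+\gamma'=c$ and $\gamma\gamma'=\kappa(\xi)$ has absolute value $1$. If $|c|\leq r$ with $r\geq1$, then $|w_n|\geq R^{|n|}/r$ whenever $R^{|n|}>r$. Each $b_n(w_n)+b_n(w_{-n})$ is a rational function of $c$, and these functions tend to zero uniformly on the disc. This proves meromorphy. The sign relation follows from $\sigma_1S=S$.

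At $c=w$ we have $|\gamma|\neq|\gamma'|$. So the $w_n$ are analytic near $w$, with
\[
\frac{dw_n}{dc}=\frac{w_{n+1}-w_{n-1}}{w_1-w_{-1}}.
\]
Let $Q_n$ be the vertex of the face with coordinates $\xi,w_n,w_{n+1}$. The term $b_n(w_n)$ has a pole at $w$ exactly when the edge $Q_{n-1}Q_n$ belongs to $\partial S$. The relevant $\Delta$ at $Q_n$ equals $w_{n+1}-w_{n-1}$, which is then nonzero. So the pole is simple, with residue
\[
\bigl(1_S(Q_n)-1_S(Q_{n-1})\bigr)(w_1-w_{-1}).
\]
The sum over $n$ telescopes, and the last assertion follows.
\end{proof}

Write $[q^d]$ for the coefficient of $q^d$, and put
\[
U_d(\xi,c)\coloneqq[q^d]\frac{1}{y_0-\xi}=\sum_{0\leq j<d/2}(-1)^j\binom{d-1-j}{j}\xi^{d-1-2j}\kappa(c)^j.
\]
We first estimate the boundary side of Lemma \ref{lem:series}.

\begin{lemma}\label{lem:boundary}
There is $R_1<R$ such that, for $c\in Z_d$,
\[
\frac1d[q^d]\Theta_c=\sum_{\xi\in\Xi}\Psi_\xi(c)U_d(\xi,c)+O(R_1^d).
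\]
In particular, $[q^d]\Theta_c=O(R^d)$.
\end{lemma}

\begin{proof}
Discarding finitely many algebraic $c$, we may assume that $c$ has distance at least $1$ from every coordinate of an end of an edge of $\partial S$, and from every pole of every $\Psi_\xi$. Then $\Psi_\xi(c)=O(1)$. Choose $R_1\in(R^{1/2},R)$ larger than the absolute values of all coordinates of edges of $\partial S$ outside $\Xi$.

Consider the disc $|q|\leq1/R_1$. A face of degree $n\geq2$ has $|x_o|=|q|^{-n}>R$ there, so it contributes no poles. It follows that $\Theta_c$ converges to a meromorphic function on this disc, and that it is $O(1)$ on the circle $|q|=1/R_1$. Its poles lie at the points where $y_n=\xi$ for some $n$ and some $\xi\in\Xi$. Each such equation has one simple root in the disc.

No term of $\Theta_c$ has a double pole. Otherwise $y_n$ and $y_{n+1}$ would specialize to the coordinates of an edge of $\partial S$, and $c$ would be a coordinate of one of its ends. The terms with the factor $1/(y_n-\xi)$ come from the edges of the face with value $y_n$. At the root, the coefficients of this factor sum to $\Psi_\xi(c)$. For $2$-faces this is the definition, and for $3$-faces it follows from $\rho_1S=S$. Hence
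\[
\Theta_c(q)-\sum_{n\bmod d}\ \sum_{\xi\in\Xi}\frac{\Psi_\xi(c)}{y_n-\xi}
\]
is analytic on the disc and is $O(1)$ on its boundary circle. Its coefficient of $q^d$ is therefore $O(R_1^d)$. Since $y_n(q)=y_0(\zeta^{-n}q)$ and $\zeta^d=1$, all $n$ contribute equally to that coefficient.
\end{proof}

We turn to the moment side. Put $v=\kappa(c)-1=4/(c^2-4)$.

\begin{lemma}\label{lem:moments}
There are rational functions $L_d(c)$, with poles only at $c=\pm2$, such that $L_d(c)=O(R^d)$ whenever $|v|\leq R$, and
\[
\frac1d[q^d]\Theta_c=L_d(c)+O(R^{2d/3})\qquad\text{for }c\in Z_d.
\]
\end{lemma}

\begin{proof}
Write $h_2(s)=\sum a_ns^{-n}$ and $h_1(s)=\sum a_n's^{-n}$, where $n\geq2$ is even. We compute $\frac1d[q^d]\sum_oh(o)$. The faces of degree $1$ contribute
\begin{equation}\label{eq:degreeone}
\sum_{0\leq j<d/2}\binom{2j-d}{j}a_{d-2j}(1+v)^j.
\end{equation}
In case (A), let $L_d$ be this function. Here $h_1=h_2$, and the other faces contribute a $\Qb$-linear combination of the $a_n$ with $n\leq d/2$.

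In case (B), we also need the faces of degree $2$. With $t=q^2/\zeta$ we have
\[
y_0y_1-c=t^{-1}\bigl(1+cvt+(1+v)^2t^2\bigr).
\]
Since $\zeta^{d/2}=1$ and $d/2$ is odd, these faces contribute
\begin{equation}\label{eq:degreetwo}
\sum_{0<j<d/2,\ j\text{ odd}}a'_{d/2-j}A_j(c),\qquad A_j(c)\coloneqq[t^j]\bigl(1+cvt+(1+v)^2t^2\bigr)^{j-d/2}.
\end{equation}
As $c^2v^2=4v(1+v)$, the function $A_j$ is $cv$ times a polynomial in $v$ of degree $j-1$. Its leading coefficient is $\frac12[t^j](1+t)^{2j-d}\neq0$. Let $L_d$ be the sum of \eqref{eq:degreeone} and \eqref{eq:degreetwo}. The other faces contribute a $\Qb$-linear combination of the $a_n$ and $a_n'$ with $n\leq d/3$.

Give $a_n$ weight $n$, and in case (B) give $a_n'$ weight $2n$. In both cases the terms of $L_d$ with index $j$ have weight $d-2j$, and the remainder involves only weights at most $2d/3$. We claim that every coefficient of weight $w$ is $O(R^w)$.

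The functions $(1+v)^j$ and $A_j$ with $j\leq\ell$ are linearly independent: the former are even in $c$, the latter are odd, and within each family the degrees in $v$ are distinct. A nonzero combination of them has at most $2\ell$ zeros, so they remain independent on $Z_d$. Hence Lemma \ref{lem:series} expresses each coefficient of weight in $[d-2\ell,d]$ as a $\Qb$-linear combination of the numbers $[q^d]\Theta_c$ with $c\in Z_d$, and of coefficients of weight less than $d-2\ell$. The former are $O(R^d)$ by Lemma \ref{lem:boundary}. These intervals cover all large weights, so the claim follows by induction from the ultrametric inequality.

The remainder is therefore $O(R^{2d/3})$. If $|v|\leq R$, then also $|cv|\leq R$, so each term of $L_d$ with index $j$ is $O(R^{d-2j}R^j)$.
\end{proof}

\begin{lemma}\label{lem:balanced}
Every face of size $R$ is balanced.
\end{lemma}

\begin{proof}
Suppose that there is an unbalanced $2$-face of size $R$, with value $\xi_0\in\Xi$. Its first coordinate takes infinitely many values $w$ with $|w|>1$. For such $w$ and $\xi\in\Xi$, let $\alpha_\xi,\beta_\xi$ be the roots of $T^2-\xi T+\kappa(w)$, with $|\alpha_\xi|=R$ and $|\beta_\xi|=1/R$.

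We choose $w$ so that $\alpha_\xi^\ell\neq\alpha_{\xi'}^\ell$ whenever $\xi'\neq\pm\xi$. This excludes only finitely many $w$. Indeed, if $\alpha_{\xi'}=\omega\alpha_\xi$ with $\omega^\ell=1$, then $\omega\neq\pm1$, and the equations $\xi=\alpha_\xi+\beta_\xi$ and $\xi'=\omega\alpha_\xi+\omega^{-1}\beta_\xi$ determine $\alpha_\xi\beta_\xi=\kappa(w)$.

Fix $r>|w|$. By Lemma \ref{lem:psi}, there is a polynomial $\Pi$ with a simple zero at $w$ such that every $\Pi\Psi_\xi$ is analytic on $|c|\leq r$. The functions
\[
H_d(c)\coloneqq\xi_0^{-d}\,\Pi(c)\Bigl(\sum_{\xi\in\Xi}\Psi_\xi(c)U_d(\xi,c)-L_d(c)\Bigr)
\]
are analytic and uniformly bounded on the region given by $|c|\leq r$ and $|c\pm2|\geq1/R$. So they have Mittag-Leffler expansions
\[
H_d(c)=\sum_{n\geq0}e_{d,n}c^n+\sum_{n\geq1}\left(\frac{e_{d,n}^+}{(c-2)^n}+\frac{e_{d,n}^-}{(c+2)^n}\right),\qquad
e_{d,n}=O(r^{-n}),\quad e_{d,n}^\pm=O(R^{-n}).
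\]
By Lemmas \ref{lem:boundary} and \ref{lem:moments}, the number $\delta_d\coloneqq\max_{c\in Z_d}|H_d(c)|$ tends to zero.

Fix $J$. The $3J+1$ basis functions with $n\leq J$ take algebraic values on $Z_d$, and they are independent there once $|Z_d|>3J$. Hence their coefficients are $O(\delta_d+r^{-J}+R^{-J})$, with a constant independent of $J$. As $J$ is arbitrary, every coefficient tends to zero as $d\to\infty$. Since $1<|w|<r$, the uniform bounds now give $H_d(w)\to0$.

Let $r_\xi$ be the residue of $\Psi_\xi$ at $w$. We have $U_d(\xi,w)=(\alpha_\xi^d-\beta_\xi^d)/(\alpha_\xi-\beta_\xi)$. The terms for $\xi$ and $-\xi$ in $H_d(w)$ are equal, because $d$ is even. Therefore
\[
\sum_{\xi\in\Xi/\pm}\frac{r_\xi}{\alpha_\xi-\beta_\xi}\Bigl(\frac{\alpha_\xi}{\xi_0}\Bigr)^d\longrightarrow0\qquad(d\in\cD).
\]
Apply this to consecutive elements of $\cD$ and invert a Vandermonde matrix. Each summand then tends to zero. But its absolute value does not depend on $d$, so $r_{\xi_0}=0$, contrary to Lemma \ref{lem:psi}.

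Thus all $2$-faces of size $R$ are balanced, and so are all such $3$-faces, as $\rho_1S=S$. By symmetry, the $1$-faces of size $R$ are balanced for both $\rho_2S$ and $\rho_3S$. Since $S$ equals $\rho_2S$ or $\rho_2S\mathbin{\triangle}\rho_3S$, they are balanced for $S$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:algebraic}]
We use induction on the number of components that meet $\partial S$. If all coordinates of edges of $\partial S$ are algebraic, then so are their ends, and \eqref{eq:size} gives the result. Otherwise, let $\xi$ be a transcendental coordinate of an edge $e\in\partial S$. Extend the degree valuation of $\Qb(\xi)$ to $F$. This gives an absolute value, trivial on $\Qb$, with $|\xi|>1$.

Suppose that some face of size greater than $1$ is unbalanced, and let $R$ be the largest size of such a face. Apply Lemma \ref{lem:trim}, and then apply Lemma \ref{lem:balanced} to $S'$. A finite change does not affect which faces are balanced, so we reach a contradiction.

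We may therefore apply Lemma \ref{lem:trim} with $R=1$. If both coordinates of an edge lie in the valuation ring, then so do all coordinates in its component, because \eqref{eq:markoff} is monic in each variable. Hence $\partial S'$ has no edge in the component of $e$, and it meets fewer components than $\partial S$ does. By induction $N(S')$ is algebraic, and $N(S)-N(S')\in\ZZ$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem \ref{thm:three}]
The component $C$ has no axial vertices. Remove its loops. By Lemma \ref{lem:loops}, every vertex has degree $2$ or $3$, and $C$ is not a cycle. So $C$ is a subdivision of a cubic multigraph $C^*$, with the stated bounds on the number of subdivisions. Call the vertices of degree $3$ \emph{branch vertices}. If a nonempty set $S\subseteq V(C)$ induces a forest and contains $t$ branch vertices, then counting degrees gives
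\begin{equation}\label{eq:forest}
|\partial S|\geq t+2.
\end{equation}

We first recover the result of \cite{MYY} that $C$ has no bridge. Otherwise, take a smallest $S\subseteq V(C)$ with $|\partial S|=1$. If $T=gS$ meets $S$ and differs from it, then \eqref{eq:uncross} gives $|\partial(S\setminus T)|=1$, contradicting minimality. So $S$ is a block, and Proposition \ref{prop:block} contradicts \eqref{eq:forest}.

Next, suppose that some $S\subseteq V(C)$ with $|\partial S|=2$ contains some but not all of the branch vertices. Take a smallest such $S$, and suppose that $T=gS$ meets $S$ and differs from it. By \eqref{eq:uncross}, $|\partial(S\setminus T)|=2$, so $S\setminus T$ has no branch vertex. Hence $S$ and $T$ contain the same branch vertices, and $S\cup T\neq V(C)$. Now \eqref{eq:uncross} gives $|\partial(S\cap T)|=2$, contradicting minimality. So $S$ is a block, and again Proposition \ref{prop:block} contradicts \eqref{eq:forest}.

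Thus $C^*$ is $3$-edge-connected. Being cubic, it is simple and $3$-connected provided that it has more than two vertices. Suppose that it has exactly two. The set $V(C)$ is a block containing faces of all three types. Its stabilizer cannot contain $K$, which acts freely. So by Lemma \ref{lem:face} it contains an element of order $3$, and this element fixes both branch vertices. After applying an element of $\Sigma$, we may assume that one of them is $(t,t,t)$. At each of its three neighbors, the two remaining $\Delta_i$ are equal. By Lemma \ref{lem:loops} these neighbors have no loops, so they are branch vertices, a contradiction.
\end{proof}

For Theorem \ref{thm:main} we return to $k=0$ and the setting of Section \ref{sec:omit}. Three more lemmas are needed.

\begin{lemma}\label{lem:finite}
If $S$ is a limit shore and $N(S)$ is algebraic, then $S$ or $X_\infty\setminus S$ is finite.
\end{lemma}

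\begin{proof}
Choose a nonzero $\Pi\in\ZZ[T]$ vanishing at $\pm N(S)$, and put $s_n=\min\{|S_n|,|X_{p_n}\setminus S_n|\}$. By \eqref{eq:size}, $N(X_\infty)=0$. Hence $p_n\mid\Pi(s_n)$ for almost all $n$, in the sense of the ultrafilter. Theorem \ref{thm:sqrt}, with $\varepsilon<1/\deg\Pi$, gives $|\Pi(s_n)|<p_n$ for almost all $n$. For these $n$ the integer $s_n$ is a root of $\Pi$, and so it is bounded.
\end{proof}

\begin{lemma}\label{lem:symmetric}
For every limit shore $S$, the set $D(S)\coloneqq\bigcup_{g\in\Sigma}gS\setminus\bigcap_{g\in\Sigma}gS$ is finite.
\end{lemma}

\begin{proof}
Partition $D(S)$ according to the set $\{g\in\Sigma:P\in gS\}$ attached to a vertex $P$. Each nonempty part $B$ is a limit shore and a block, with stabilizer $H\neq\Sigma$. It suffices to show that $B$ is finite.

Since $B$ is disjoint from one of its translates, Theorem \ref{thm:sqrt} gives $|B_n|\leq\sqrt{p_n}$ for almost all $n$. So no union of translates of $B$ is cofinite in $X_\infty$. By Proposition \ref{prop:algebraic} and Lemma \ref{lem:finite}, $B$ is finite as soon as some nonempty union of its translates is admissible. Recall also that, apart from finitely many values, a face that meets $B$ is contained in $B$.

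\smallskip
\noindent\textbf{Case 1: $H\cap K$ is trivial.}
By Lemma \ref{lem:face}(1), every translate of $B$ omits all but finitely many values of order divisible by $4$. The union of all translates satisfies (A).

\smallskip
\noindent\textbf{Case 2: $H\cap K$ has order $2$.}
Say $H\cap K=\{1,\sigma_1\}$. Then $H$ centralizes $\sigma_1$, so it meets $V_2$ and $V_3$ trivially. By Lemma \ref{lem:face}(2), for almost all $n$ the block $B_n$ contains no entire $2$-face or $3$-face. Each of $x_2,x_3$ then takes at most $|\partial B|$ values on $B_n$, and $|B_n|\leq2|\partial B|^2$.

\smallskip
\noindent\textbf{Case 3: $K\subseteq H$.}
If $H/K$ contains no transposition, then by Lemma \ref{lem:face}(1) the union of all translates satisfies (B). Otherwise $B$ has exactly three translates $B^{(1)},B^{(2)},B^{(3)}$, where $B^{(i)}$ has stabilizer $\langle K,\rho_i\rangle$. The set $U=B^{(2)}\cup B^{(3)}$ is invariant under $K$ and $\rho_1$, and $U=\rho_2U\mathbin{\triangle}\rho_3U$. Since $\rho_1$ stabilizes neither $B^{(2)}$ nor $B^{(3)}$, Lemma \ref{lem:face}(1) shows that $U$ satisfies (B).
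\end{proof}

The last lemma supplies the absolute constant. Its lower bound for heights comes from the product formula, in the style of Zagier \cite{Zagier}.

\begin{lemma}\label{lem:charzero}
There is an absolute constant $C_1$ such that every finite set $S$ of nonzero solutions of $x_1^2+x_2^2+x_3^2=x_1x_2x_3$ in characteristic zero satisfies $|S|\leq C_1|\partial S|$.
\end{lemma}

\begin{proof}
Specialize the coordinates to $\Qb$, keeping the vertices distinct and nonzero. This does not increase $|\partial S|$. Let $\mathrm h$ be the logarithmic Weil height. For $c=\zeta+\zeta^{-1}$ and a place $v$ of a sufficiently large number field, put $\lambda_v(c)=\bigl|\log|\zeta|_v\bigr|$. With the usual weights, these sum to $\hat h(c)\coloneqq2\mathrm h(\zeta)$. We have $\mathrm h(c)\leq\hat h(c)+\log2$.

For a vertex $x$, put $\Lambda_v=\sum_i\lambda_v(x_i)$. At a finite place, $\log\max_i|x_i|_v\leq\Lambda_v$. At an infinite place, $\log\max_i|x_i|_v\leq\Lambda_v+\log2$, and $\lambda_v$ vanishes only on $[-2,2]$. The only solution in $[-2,2]^3$ is the origin, since $x_1^2+x_2^2-x_1x_2x_3\geq0$ there. By compactness, there is an absolute constant $A_1\geq1$ such that
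\[
\log\max_i|x_i|_v\leq A_1\Lambda_v-1
\]
at every infinite place. The product formula gives $0\leq A_1\sum_i\hat h(x_i)-1$. So $\max_i\hat h(x_i)\geq1/(3A_1)$.

Assign each vertex of $S$ to a face through it whose value $c$ has the largest $\hat h$. Then $\zeta$ is not a root of unity, so the face is infinite and contains an edge of $\partial S$. Hence at most $2|\partial S|$ faces are used. Along such a face, \eqref{eq:param} gives
\[
y_{n+1}-\zeta^{-1}y_n=\alpha(\zeta-\zeta^{-1})\zeta^n\neq0.
\]
If the vertices in positions $n$ and $n'$ are both assigned to it, then taking the height of the quotient gives $|n-n'|\,\hat h(c)=O(\hat h(c)+1)$. So each face receives $O(1)$ vertices.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Put $C_0=24C_1$. Suppose that, for some $b$ and $M$, there are counterexamples $S_n\subseteq X_{p_n}$ with $p_n\to\infty$. We may assume that they all violate the same assertion under the same hypothesis. Let $S$ be their limit shore.

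By Lemma \ref{lem:symmetric}, $D(S)$ is finite. Its boundary lies in the union of the translates of $\partial S$, so Lemma \ref{lem:charzero} gives $|D(S)|\leq C_0|\partial S|$. The invariant set $\bigcup_ggS$ differs from $S$ only within $D(S)$. So (1) holds for almost all $n$.

For (2), by Lemma \ref{lem:charzero} it suffices to show that $S$ or $X_\infty\setminus S$ is finite. By Lemma \ref{lem:finite}, it is enough to show that $N(S)$ is algebraic.

Suppose first that $M\nmid p_n^2-1$ for all $n$. The order of a value in $\FF_{p_n}$ divides $p_n^2-1$, so $\bigcup_ggS$ satisfies (A) with $\ell=2M$. It differs from $S$ by a finite set, and Proposition \ref{prop:algebraic} applies.

Suppose next that $|\partial S|\leq11$. The subsets of $X_\infty$ that differ from $S$ by a finite set form a class closed under union, intersection and $\Sigma$. By \eqref{eq:uncross}, its members with smallest boundary are closed under intersection. Intersecting the translates of one of them gives a $\Sigma$-invariant member $S'$ with $|\partial S'|\leq11$. The stabilizer of an edge of $\partial S'$ fixes its label and its end in $S'$. It therefore meets $K$ trivially and has order at most $2$. So every $\Sigma$-orbit in $\partial S'$ has at least $12$ edges, and $\partial S'$ must be empty. By \eqref{eq:size}, $N(S')=0$, and so $N(S)\in\ZZ$.

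In both cases (2) holds for almost all $n$, which is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:eleven}]
We may assume that $p$ is large. Let $W$ be the deleted set, let $Y$ be a union of components of $G_p-W$, and let $Y'$ be the union of the others. Every path from $Y$ to $Y'$ has an interior vertex in $W$. As all degrees are at most $3$, there are at most eleven edge-disjoint such paths. By Menger's theorem, some $S$ with $|\partial S|\leq11$ contains $Y$ and avoids $Y'$. Theorem \ref{thm:main}(2) gives
\[
\min\{|Y|,|Y'|\}\leq11C_0.
\]
If every component had at most $11C_0$ vertices, we could choose $Y$ with $11C_0<|Y|\leq22C_0$, which is impossible for large $p$. So some component has more than $11C_0$ vertices. Taking it as $Y$ shows that it misses at most $11C_0+11$ vertices of $G_p$.
\end{proof}

\end{document}
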